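# Exact and second-order moment closures for an adaptive recruitment network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field equations for adaptive networks contain triple terms that must be closed, usually at the cost of an unknown error. For a model of recruitment to a cause, Shkarayev and Shaw derived a closure formally, assuming fast state switching and fast rewiring. We derive a closure of this stochastic network that is exact in the large-population limit for all values of the rates. From it we obtain explicit closures of all three triple terms with error $O(\varepsilon^2)$, where $\varepsilon$ is the ratio of the time scales. We prove that the resulting mean-field equations also have error $O(\varepsilon^2)$, whereas the error of the earlier closure is at least of order $\varepsilon$.

## I. Introduction

In an adaptive network, the states of the nodes and the links between them change in response to each other [3]. Equations for node and link densities involve triples, so they must be supplemented by a closure. Homogeneity assumptions are simple but can fail badly [5]. Equations that resolve each node's neighborhood [4] are larger and still rest on an independence assumption. No general rigorous solution of the closure problem is known [6].

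Shkarayev and Shaw [1] proposed deriving closures from the behavior of the system in an asymptotic regime. For the recruitment model of Ref. [2], they closed one triple term and the sum of the other two. They supported the result by simulation and left rigorous statements about its accuracy open.

Exact results exist in neighboring settings. Kiss, Kenah and Rempała characterized exact pair closures for SIR epidemics on static configuration networks [7]. Large-population results for SI and SIR epidemics with rewiring are known for closed populations [8,9]. Leung and Diekmann formulated age-structured network equations with births and deaths, but in that case their closure is an approximation [10]. Recent limit theorems for dynamic and adaptive networks treat dense coupling [11], and the fast-variable reduction of Ref. [12] starts from equations that are already closed. None of these covers a sparse network with both adaptive rewiring and population turnover.

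In this paper we treat the recruitment model, which has both features. Section II A gives a closure that is exact for all rates. Sections II B and II C reduce it, in the regime of Ref. [1], to explicit closures that are one order more accurate than those found there. Section II D bounds the error of the closed equations. We borrow three standard tools: revealing links only when they are needed [13], the test node [14], and the compactness method for population processes [15].

## II. Adaptive recruitment model

Each node is non-susceptible (N), susceptible (S), or a recruiter (R). The rates are all positive, and the rules are as follows.

- N-nodes become S at rate $\lambda_1$, and S-nodes become N at rate $\lambda_2$.
- An S-node becomes R at rate $\gamma$ per link to a recruiter.
- Each RN link moves its N end, at rate $w$, to a uniformly chosen S-node, if one exists.
- Each node dies at rate $\theta$, and its links are removed.
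- N-nodes are born at total rate $\mu=\theta n$. A newborn attaches $\sigma\ge1$ links, called its *own links*, to independently and uniformly chosen nodes.

At $t=0$ there are $n$ *founders*. Their states are independent and identically distributed, and each state has positive probability. Each pair of founders is joined by an independent Poisson number of links with mean $\sigma/n$. We allow parallel links and count them with multiplicity.

Let $N_{X_1\ldots X_l}$ be the number of ordered node chains of the given types, divided by $n$. As in Ref. [1], a triple may return to its first node. We write

$$r=N_R,\qquad u=N_N+N_S,\qquad m=N_{RS}/N_S,\qquad J=\gamma N_{RS}.$$

The node and link equations, listed in Appendix A, contain $N_{NSR}$, $N_{SSR}$ and $N_{RSR}$. For large $\lambda_1,\lambda_2,w$, Ref. [1] obtained

$$N_{NSR}+N_{SSR}=m(N_{SN}+N_{SS}),\tag{1a}$$

$$N_{RSR}=N_{RS}\,(1+2m-N_{RN}/N_N).\tag{1b}$$

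The sum (1a) was split using the homogeneity closure $N_{XSR}=mN_{XS}$. Throughout, $X,Y\in\{N,S\}$.

### A. Exact closure

Describe an unrecruited node by its state $x\in\{N,S\}$ and its number $k$ of links to recruiters, called R-links. Put $\kappa=k\mathbf 1_S$, so that the node is recruited at rate $\gamma\kappa$.

We replace the network by four fields, $r(t)$, $a(t)$, $H(b,t)$ and $\beta(b,t)$, with $0\le b\le t$. A *test node* born at time $b$ with $j$ own links starts in state N and switches at rates $\lambda_1,\lambda_2$. Its R-links obey three rules.

1. R-links arrive at rate $\beta(b,t)+a(t)\mathbf 1_S$.
2. Each own link independently supplies at most one R-link. It does so at birth with probability $r(b)$, or at a later time $t$ with probability density $H(b,t)$.
3. Each R-link leaves at rate $\theta+w\mathbf 1_N$.

For a function $f(x,k)$ of polynomial growth, define

$$\varphi_j(b,t)[f]=\theta\,\mathbb E\Big[f(x_t,k_t)\,e^{-\int_b^t(\theta+\gamma\kappa_s)\,ds}\Big].\tag{2}$$

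Define $\psi(t)[f]$ in the same way for a founder, with $b=0$ and prefactor $u(0)$ in place of $\theta$. This test node starts in the state of a random unrecruited founder, with $k$ Poisson of mean $\sigma r(0)$. It has no own links, and $\beta$ is replaced by $\beta(0,t)+\sigma H(0,t)$.

The nodes born before $b$, and the whole unrecruited population, are described by

$$F(b,t)=\psi(t)+\int_0^b\varphi_\sigma(b',t)\,db',\qquad M(t)=F(t,t).\tag{3}$$

The closure is the self-consistency condition

$$\begin{aligned}
r&=1-M[1],& a&=w\,M[k\mathbf 1_N]/M[\mathbf 1_S],\\
H(b,t)&=\gamma F(b,t)[\kappa],&\quad \beta(b,t)&=\sigma\gamma\int_b^t\varphi_{\sigma-1}(b',t)[\kappa]\,db'.
\end{aligned}\tag{4}$$

Thus $a$ describes rewiring, $H$ the recruitment of older neighbors, and $\beta$ the recruitment of younger neighbors.

To put Eq. (2) in differential form, let $\nabla f(x,k)=f(x,k+1)-f(x,k)$ and

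$$\begin{aligned}
Lf(N,k)&=\lambda_1[f(S,k)-f(N,k)]-wk\,\nabla f(N,k-1),\\
Lf(S,k)&=\lambda_2[f(N,k)-f(S,k)]+a\,\nabla f(S,k),\\
Af(x,k)&=-\theta k\,\nabla f(x,k-1)-(\theta+\gamma\kappa)f(x,k).
\end{aligned}$$

Conditioning on the last event gives

$$\begin{aligned}
\partial_t\varphi_j[f]&=\varphi_j[(L+A+\beta\nabla)f]+jH\varphi_{j-1}[\nabla f],\\
\partial_t\psi[f]&=\psi[(L+A)f]+\big(\beta(0,t)+\sigma H(0,t)\big)\psi[\nabla f].
\end{aligned}\tag{5}$$

The boundary value is $\varphi_j(b,b)=\theta B_j$, where $B_j[f]$ is the mean of $f(N,k)$ for $k$ binomial with parameters $j$ and $r(b)$. Links between unrecruited nodes are counted by

$$P[f,g]=\sigma\psi[f]\psi[g]+\sigma\int_0^t\big(\varphi_{\sigma-1}[f]F[g]+F[f]\varphi_{\sigma-1}[g]\big)\,db.\tag{6}$$

**Theorem 1.** *For all positive rates and every $T$, Eqs. (2)–(4) have exactly one solution on $[0,T]$ with continuous nonnegative fields, $M[\mathbf 1_S]>0$, and $r(b)+\int_b^TH(b,t)\,dt\le1$. For each $t\le T$, as $n\to\infty$, the network counts converge in probability:*

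$$\begin{gathered}
N_X\to M[\mathbf 1_X],\qquad N_{RX}\to M[k\mathbf 1_X],\qquad N_{RSR}\to M[k^2\mathbf 1_S],\\
N_{XY}\to P[\mathbf 1_X,\mathbf 1_Y],\qquad N_{XSR}\to P[\mathbf 1_X,\kappa].
\end{gathered}\tag{7}$$

*The numbers of nodes and links, divided by $n$, tend to $1$ and $\sigma/2$. This determines $N_R$ and $N_{RR}$.*

The proof is in Appendix B. In the rest of this section the counts denote their limits.

Put $\eta=\varphi_{\sigma-1}-\varphi_\sigma$. Since $\partial_bF=\varphi_\sigma$, Eq. (6) becomes

$$P[f,g]=\sigma M[f]M[g]+\sigma\int_0^t\big(\eta[f]F[g]+F[f]\eta[g]\big)\,db.\tag{8}$$

The first term alone would give the homogeneity closure. The second arises because a newborn has exactly $\sigma$ own links, so one that leads to a recruiter cannot lead elsewhere. Appendix B also shows that, for all rates and times,

$$\frac{1-1/\sigma}{1+\gamma/\theta}\le\frac{N_{XSR}}{mN_{XS}}\le1+\frac\gamma\theta.\tag{9}$$

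### B. Closure of NSR and SSR terms

We now take the regime of Ref. [1]. Let $\varepsilon\to0$ with $\varepsilon\lambda_1$, $\varepsilon\lambda_2$, $\varepsilon w$, the other parameters and the initial law fixed. Let $v=\psi[1]$ be the density of surviving unrecruited founders, and put

$$\Gamma=\frac{J\,(u^3-v^3)}{3u}.$$

**Theorem 2.** *For every $t_0>0$, uniformly in $t\ge t_0$ and for $X=N$ and $X=S$ separately,*

$$N_{XSR}=mN_{XS}-\frac{\sigma N_X}{\lambda_2u}\Big[\frac{\lambda_1}{w}(\theta ru+\Gamma)+\frac{N_S}{u}\Gamma\Big]+O(\varepsilon^2).\tag{10}$$

The proof is in Appendices C and D. Since $v\le e^{-\theta t}$, only node and link variables remain at late times. If the solution approaches a steady state, then $J=\theta r$ there, and

$$N_{XSR}=mN_{XS}\Big\{1-\frac{\gamma}{\lambda_2}\Big[\frac{\lambda_1}{w}\Big(1+\frac u3\Big)+\frac{N_S}3\Big]\Big\}+O(\varepsilon^2).\tag{11}$$

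Equation (1a) therefore overestimates the triples. At given $u$ and $N_S$, its relative error falls as $w$ grows, which agrees with the trend reported in Fig. 2(a) of Ref. [1].

### C. Closure of RSR term

Let $\alpha=w/(\lambda_1+w)$ and $q=\lambda_2/(\lambda_1+w)$. Define the following functions of the node and link variables:

$$\begin{aligned}
D_0&=N_S(\theta-J)/u,\\
D_1&=\{\sigma\theta r+J[\sigma u-1-(1+\alpha)m]\}/(1+q),\\
D_2&=2mD_1-m^2D_0,\\
E_1&=\sigma\theta r+\sigma JN_N-qD_1,\\
E_2&=\sigma(\sigma-1)\theta r^2+2\sigma JN_{RN}-qD_2,\\
E_3&=2\sigma JN_{RS}-(1+\alpha)\{Jm[2+(1+2\alpha)m]+D_2\}.
\end{aligned}\tag{12}$$

**Theorem 3.** *For every $t_0>0$, uniformly in $t\ge t_0$,*

$$N_{RSR}=N_{RS}[1+(1+\alpha)m]+\frac1{\lambda_2}\Big[(1+\alpha)mE_1+E_3+\frac{\lambda_1}{2w}(E_2+E_3)\Big]+O(\varepsilon^2).\tag{13}$$

The proof is in Appendices C and E. Appendix C gives $N_{RN}/N_N=(1-\alpha)m+O(\varepsilon)$, so the first term of Eq. (13) agrees with Eq. (1b) up to $O(\varepsilon)$. This proves that the closure of Ref. [1] is correct at leading order, also away from steady state.

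### D. Accuracy of the closed equations

Insert Eqs. (10) and (13), without their remainders, into Eqs. (A2), and add

$$\dot v=-(\theta+J/u)\,v.\tag{14}$$

**Theorem 4.** *Fix $0<t_0<T$ and start these ten equations at $t_0$ from the true values. On $[t_0,T]$, their error in every node and link density is $O(\varepsilon^2)$.*

*By contrast, take any closure of Eqs. (A2) that satisfies Eq. (1a), whatever it does with $N_{RSR}$, and start it in the same way. For small $\varepsilon$, its maximal error on $[t_0,T]$ is at least $c\varepsilon$, with $c>0$.*

*Proof.* The terms of Eqs. (A2) that contain $\lambda_1,\lambda_2,w$ are linear. They act as Markov generators on $(N_N,N_S)$, $(N_{NN},2N_{SN},N_{SS})$ and $(N_{RN},N_{RS})$. Their propagator is therefore bounded uniformly in $\varepsilon$.

Appendix C shows that $N_S$ is bounded below and that the true $v$ satisfies Eq. (14) up to $O(\varepsilon)$. Use $\varepsilon v$ as the tenth variable. The true solution then satisfies all ten equations up to $O(\varepsilon^2)$. Near that solution, and for bounded $v$, the remaining terms are Lipschitz uniformly in $\varepsilon$, because $v$ enters Eq. (10) with a factor $1/\lambda_2$. Variation of constants and Gronwall's inequality give the first claim.

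For the second claim, the sum $Q=N_{NN}+2N_{SN}+N_{SS}$ obeys

$$\dot Q=2\sigma\theta u-2\theta Q-2\gamma(N_{NSR}+N_{SSR}).$$

By Eq. (10), the right side of Eq. (1a) exceeds the true sum by at least $\sigma\lambda_1\theta ru/(\lambda_2w)-O(\varepsilon^2)$. This is at least $c'\varepsilon$, since $u$ is bounded below and $r\ge r(0)e^{-\theta T}$.

Let $\Delta$ be the maximal error. We may assume that it is less than half the lower bound on $N_S$. Subtracting the true and closed equations for $Q$ and integrating gives $2\gamma c'\varepsilon(T-t_0)\le C\Delta$. ∎

## III. Discussion

The recruitment network can be closed exactly, with no separation of time scales, by keeping track of birth times. The exact closure is infinite dimensional. When switching and rewiring are fast, one extra ordinary differential equation is enough to reduce the error from order $\varepsilon$ to order $\varepsilon^2$, and that equation becomes irrelevant at late times.

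All results take $n\to\infty$ first, and we report no simulations. Theorems 2 and 3 hold uniformly in time, but Theorems 1 and 4 concern finite intervals.

Our argument uses the irreversibility of recruitment, which keeps the links between unrecruited nodes unobserved. It does not apply to the SIS model also considered in Ref. [1], and we make no claim about that model.

## Appendix A: Mean-field equations for recruitment with adaptation

Differentiate Eq. (3) using Eq. (5), and exchange the order of integration in the term containing $\beta$. This gives

$$\partial_tM[f]=M[(L+A)f]+\theta B_\sigma[f]+\gamma P[\nabla f,\kappa].\tag{A1}$$

Take $f=\mathbf 1_X$ and $f=k\mathbf 1_X$ here, and differentiate $P[\mathbf 1_X,\mathbf 1_Y]$ using $\nabla\mathbf 1_X=0$. Together with the node and link totals, this yields the equations of Refs. [1,2]:

$$\begin{aligned}
\dot N_N&=\theta-(\lambda_1+\theta)N_N+\lambda_2N_S,\\
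\dot N_S&=\lambda_1N_N-(\lambda_2+\theta)N_S-J,\\
\dot N_R&=J-\theta N_R,\\
\dot N_{NN}&=2\sigma\theta N_N+2\lambda_2N_{SN}-2(\lambda_1+\theta)N_{NN},\\
\dot N_{SN}&=\sigma\theta N_S+\lambda_1N_{NN}+\lambda_2N_{SS}-(\lambda_1+\lambda_2+2\theta)N_{SN}-\gamma N_{NSR},\\
\dot N_{SS}&=2\lambda_1N_{SN}-2(\lambda_2+\theta)N_{SS}-2\gamma N_{SSR},\\
\dot N_{RN}&=\sigma\theta N_R+\lambda_2N_{RS}-(\lambda_1+w+2\theta)N_{RN}+\gamma N_{NSR},\\
\dot N_{RS}&=(\lambda_1+w)N_{RN}-(\lambda_2+2\theta)N_{RS}+\gamma(N_{SSR}-N_{RSR}),\\
\dot N_{RR}&=2\gamma N_{RSR}-2\theta N_{RR}.
\end{aligned}\tag{A2}$$

## Appendix B: Derivation of the exact closure

Here the constants $c,C>0$ may depend on the rates and on $T$, but not on $n$.

**1. Hidden links.** Reveal all birth times, all node states, and all links that touch a recruiter. For each unrecruited non-founder, also reveal the number $h\le\sigma$ of its own links that lead to unrecruited nodes, but not their endpoints. Given the revealed history, the hidden links are independent and have the following laws.

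- A hidden own link ends at a uniformly chosen older unrecruited node.
- Each pair of unrecruited founders has a Poisson number of links with mean $\sigma/n$.

This follows by induction over events. It holds initially and for each newborn's links. All event rates depend only on revealed data, and rewiring moves only revealed links. When an unrecruited node dies or is recruited, we reveal the hidden links that touch it. Conditioning the other links to avoid that node preserves their independence and their stated laws.

**2. Bounds.** Fix a small $\delta>0$. Temporarily modify the process so that, when $N_S<\delta$, a rewired link is deleted with probability $1-N_S/\delta$. Each S-node then receives rewired links at rate $a^n=wN_{RN}/\max(N_S,\delta)$.

With probability tending to one, the following hold up to time $T$:

- the population is within $n^{2/3}$ of $n$;
- at most $Cn$ links are ever created;
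- at least $cn$ founders remain alive in state N throughout.

These events involve only the initial condition and the birth, death and switching clocks. Stop the process if one of them fails.

Let $d_y$ count the links attached to node $y$ initially or through births. Newborns link to $y$ at a bounded rate, so $d_y$ has bounded moments of all orders. The total number $K_y$ of R-links that $y$ receives while unrecruited is at most $d_y$ plus a Poisson variable of mean $C/\delta$. Hence

$$\mathbb E\sum_y(1+d_y+K_y)^3=O(n).\tag{B1}$$

The recruiter end of a link never moves. So every node, recruited or not, has at most $d_y$ links to unrecruited nodes.

**3. Drift and fluctuations.** Let $\rho^n_t$ be $1/n$ times the counting measure of the labels $(b,x,h,k)$ of unrecruited nodes. Founders have $h=0$ and a separate birth label that precedes all others. Let $U^n(b)$ be the $\rho^n_t$-mass of nodes born before $b$, and let $H^n(b)$ be the integral of $\gamma\kappa$ over those nodes. Put

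$$\beta^n(b)=\gamma\int_{b'>b}\frac{h\kappa}{U^n(b')}\,d\rho^n_t.$$

Since $U^n\ge c$, both $H^n$ and $\beta^n$ are bounded independently of $\delta$. By step 1, a node switches at rates $\lambda_1,\lambda_2$, is removed at rate $\theta+\gamma\kappa$, and makes the transitions below.

| transition | rate |
|---|---|
| $k\to k-1$ | $(\theta+w\mathbf 1_N)k$ |
| $k\to k+1$ | $a^n\mathbf 1_S+\beta^n(b)$, plus $\sigma H^n(0)$ for founders |
| $h\to h-1$ | $\theta h$ |
| $(h,k)\to(h-1,k+1)$ | $hH^n(b)/U^n(b)$ |

A newborn has $h+k=\sigma$, where $k$ is binomial with success probability equal to the current fraction of recruiters.

For a bounded continuous function $G$ of the label, these rates give the integrated drift of $\rho^n_t[G]$ up to an expected error $O(1/n)$. The error comes from excluding a node's links to itself and from parallel links. The expected number of parallel pairs created initially or at births is $O(1)$. Rewiring creates parallel pairs of R-links at total rate at most $w\sum_yd_y^2/(\delta n)$, whose mean is also $O(1)$.

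The death or recruitment of $y$ changes $\rho^n_t[G]$ by at most $C(1+d_y)/n$, and each happens at most once. The other events cause jumps $O(1/n)$, and their expected number is $O(n)$. By Eq. (B1), the martingale part has expected quadratic variation $O(1/n)$. It therefore vanishes uniformly on $[0,T]$.

**4. Identification of limits.** The measures $\rho^n_t$ have bounded mass and bounded first moment in $k$, so they lie in a compact set. The drifts are bounded and the martingales vanish. The processes are therefore tight, and every subsequential limit $\rho_t$ is continuous in time.

Equation (B1) gives uniform integrability of $k$ and $k^2$. Apart from the founders, the limiting birth-time marginal is at most $\theta\,db$. Hence the monotone functions $U^n,H^n,\beta^n$ converge uniformly to continuous limits $U,H,\beta$.

The limit $\rho_t$ thus solves the linear forward equation for a single node with the tabulated rates and the limiting fields. Test this equation against the solution of the corresponding backward equation, which is bounded and has time derivative $O(1+k)$. It follows that $\rho_t$ is the law of such a node, summed over births and founders.

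In particular, $\partial_tU=-\theta U-H$ for $t\ge b$, and $U(b,b)=1-r(b)$. Each own link independently leaves the hidden state at rate $\theta+H/U=-\partial_t\log U$. It is therefore still hidden at time $t$ with probability $U(b,t)$, and it becomes an R-link with density $H(b,t)$. This is the test node of Sec. II A.

Given that a specified own link is still hidden, the node evolves as if it had $\sigma-1$ own links. So the cohort born in $db$ contributes

$$\varphi_\sigma[f]\,db\ \text{ to }\rho_t[f],\qquad \sigma U\varphi_{\sigma-1}[f]\,db\ \text{ to }\rho_t[hf].\tag{B2}$$

Substitution gives Eq. (4), except that the denominator of $a$ is still $\max(N_S,\delta)$.

**5. Removal of the cutoff.** For $t\ge\sqrt\delta$, consider founder test nodes that start in N and switch exactly once up to time $t$, during $(t-\sqrt\delta,t)$. This event has probability at least $c\sqrt\delta$. Given such a path, $a\le C/\delta$ implies

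$$\mathbb E\int_0^t\kappa\,ds\le\sqrt\delta\,(C+C/\sqrt\delta)\le C'.$$

Jensen's inequality gives $N_S(t)\ge c'\sqrt\delta$, with $c'$ independent of $\delta$. For $t<\sqrt\delta$, use founders that start and stay in S. For small $\delta$, every limit therefore has $N_S>\delta$ and solves Eqs. (2)–(4). This proves existence.

**6. Uniqueness.** Take two solutions and interpolate their fields linearly. Given the switching path, the R-link arrivals consist of a Poisson process and $j$ independent own-link variables. The derivative of Eq. (2) along the interpolation is the mean effect of one extra arrival, integrated against the difference of the arrival laws. For $0\le f\le1+k$ this mean effect is bounded. Hence

$$|\Delta\varphi_j(b,t)[f]|\le C|\Delta r(b)|+C\int_b^t(|\Delta a|+|\Delta\beta|+|\Delta H|)\,ds,$$

and a similar bound holds for $\psi$.

Let $d(t)$ be the largest difference between the fields at time $t$. Since $M[\mathbf 1_S]$ is bounded below on $[0,T]$, Eq. (4) gives $d(t)\le C\int_0^td(s)\,ds$. So $d=0$.

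The whole sequence $\rho^n$ therefore converges in probability. With probability tending to one, neither the cutoff nor the stopping rule is ever used.

**7. Hidden pairs and triples.** Take $0\le f,g\le1+k$. Sum $f(y)g(y')/n$ over the ordered links $(y,y')$ between unrecruited nodes. By step 1, given the revealed history, this is a sum of independent contributions. Its conditional variance is at most $(C/n)\,\rho^n_t[(1+k)^2]^2$, which tends to zero in probability. By Eq. (B2), its conditional mean tends to $P[f,g]$. This completes Eq. (7).

Links are created at rate $\sigma\theta n$, and each is removed at rate $2\theta$. The martingale bound of step 3, with jumps $d_y+K_y$, shows that their number stays at $\sigma n/2+o(n)$. This proves Theorem 1. ∎

**8. Proof of Eq. (9).** Compare test nodes with $\sigma-1$ and $\sigma$ own links. The extra R-link, if it arrives, stays at most an independent exponential time of rate $\theta$. It thus multiplies the weight in Eq. (2) by a factor whose conditional mean lies between $\theta/(\theta+\gamma)$ and $1$. Consequently, for $f\ge0$ nondecreasing in $k$,

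$$\varphi_{\sigma-1}[f]\le(1+\gamma/\theta)\varphi_\sigma[f],\qquad \varphi_{\sigma-1}[\mathbf 1_X]\ge\varphi_\sigma[\mathbf 1_X].\tag{B3}$$

By symmetry, one own link accounts for at most a fraction $1/\sigma$ of $\varphi_\sigma[\kappa]$. Deleting it can only increase the weight, so $\varphi_{\sigma-1}[\kappa]\ge(1-1/\sigma)\varphi_\sigma[\kappa]$. Inserting these inequalities in Eq. (6) gives

$$1\le\frac{N_{XS}}{\sigma N_XN_S}\le1+\frac\gamma\theta,\qquad 1-\frac1\sigma\le\frac{N_{XSR}}{\sigma N_XN_{RS}}\le1+\frac\gamma\theta.$$

Their ratio is Eq. (9). ∎

## Appendix C: Estimates in the asymptotic regime

From now on, constants are independent of $\varepsilon$ and of time. Write $\varepsilon_t=\varepsilon+e^{-ct/\varepsilon}$, where $c>0$ may decrease from line to line. We first work on the maximal interval on which $N_S>s_*$. The constant $s_*>0$ is chosen in step 4, where we show that this interval is $[0,\infty)$.

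**1. Linear relaxation.** Let $(k)_i=k(k-1)\cdots(k-i+1)$. For $i\ge1$, the operator $L$ acts on the pair $\big((k)_i\mathbf 1_N,(k)_i\mathbf 1_S\big)$ through the matrix

$$\mathsf K_i=\begin{pmatrix}-\lambda_1-iw&\lambda_2\\ \lambda_1&-\lambda_2\end{pmatrix},$$

plus a term $ia\,(k)_{i-1}\mathbf 1_S$ in the second component. The trace is negative and the determinant is positive, so $\|e^{\mathsf K_it}\|\le Ce^{-ct/\varepsilon}$.

Call a function *slow* if, on each $[t_0,\infty)$ with $t_0>0$, it is within $O(\varepsilon)$ of a function with bounded value and derivative. Sums and products of slow functions are slow. So are quotients whose denominators are bounded away from zero.

Suppose that $\dot y=\mathsf Ky+g$, where $\mathsf K$ is some $\mathsf K_i$ or a negative constant of order $1/\varepsilon$. Variation of constants gives two facts.

**(R1)** If $y(0)=O(1)$ and $g=O(\varepsilon_t/\varepsilon)$, then $y=O(\varepsilon_t)$. A factor $e^{-\theta t}$ in the bound on $g$ carries over to $y$. If $y(0)=0$ and $g=O(\varepsilon^p)$, then $y=O(\varepsilon^{p+1})$.

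**(R2)** If $y$ is bounded and $g$ is slow, then on each $[t_0,\infty)$ we have $y=-\mathsf K^{-1}g+O(\varepsilon^2)$ and $\dot y=O(\varepsilon)$.

For (R2), let $g_0$ be the approximant of $g$ on $[t_0/2,\infty)$. Then $y+\mathsf K^{-1}g_0$ obeys the same linear equation with forcing $O(\varepsilon)$.

**2. Test nodes.** The link total gives $\ell:=N_{RN}+N_{RS}\le\sigma/2$. Hence $H=O(1)$ and $a=O(1/\varepsilon)$, and Eq. (B3) gives $\beta=O(1)$.

A test node has at most $\sigma$ R-links from own links. The number of its other R-links is dominated by the process with generator $L$ and additional arrivals at a constant rate. Induction on $i$ with $\mathsf K_i$ bounds all moments of this process. Thus, for polynomial $f$,

$$\varphi_j[f]=O(e^{-\theta(t-b)}),\qquad \psi[f],\ M[f]=O(1).$$

The residence time $\zeta$ of an R-link satisfies $\Pr(\zeta>s)\le Ce^{-cs/\varepsilon}$, by the bound on $e^{\mathsf K_1s}$. Couple test nodes with $j-1$ and $j$ own links. The extra link changes $f$ only if it is present at time $t$, and it changes the weight by a relative amount at most $\gamma\zeta$. Its arrival law has an atom at $b$ and a bounded density afterward. Condition on the arrival time and apply the Cauchy–Schwarz inequality. This gives

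$$\varphi_{j-1}[f]-\varphi_j[f]=O(e^{-\theta(t-b)}\varepsilon_{t-b}).\tag{C1}$$

The integral of this bound over $b$ is $O(\varepsilon)$, so Eq. (8) yields

$$P[f,g]=\sigma M[f]M[g]+O(\varepsilon).\tag{C2}$$

Put $\langle f\rangle=M[f]/u$. Equation (A1) gives $\partial_t\langle f\rangle=\langle Lf\rangle+O(1)$. The deviation $\omega[f]=\varphi_j[f]-\varphi_j[1]\langle f\rangle$ therefore satisfies

$$\omega[1]=0,\qquad \partial_t\omega[f]=\omega[Lf]+O(e^{-\theta(t-b)}).$$

Apply (R1) first to $f=\mathbf 1_S$ and then to the pair $(k\mathbf 1_N,\kappa)$. The same argument applies to $\psi$, whose initial deviation is zero. For $f\in\{\mathbf 1_N,\mathbf 1_S,k\mathbf 1_N,\kappa\}$ and $U=F[1]$, we obtain

$$\begin{gathered}
\varphi_j[f]=\varphi_j[1]\langle f\rangle+O(e^{-\theta(t-b)}\varepsilon_{t-b}),\\
\psi[f]=v\langle f\rangle+O(\varepsilon),\qquad F[f]=U\langle f\rangle+O(\varepsilon).
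\end{gathered}\tag{C3}$$

Since $\dot v=-\theta v-\gamma\psi[\kappa]$, Eq. (14) holds up to $O(\varepsilon)$.

**3. Node moments.** Let $\nu_i=M[(k)_i\mathbf 1_N]$ and $s_i=M[(k)_i\mathbf 1_S]$. Equations (A1) and (C2) give

$$\begin{aligned}
\dot\nu_i&=-(\lambda_1+iw)\nu_i+\lambda_2s_i+G_i^N,\\
\dot s_i&=\lambda_1\nu_i-\lambda_2s_i+ia\,s_{i-1}+G_i^S,
\end{aligned}\tag{C4}$$

where $a=w\nu_1/s_0$ and

$$\begin{aligned}
G_i^N&=-(i+1)\theta\nu_i+\theta(\sigma)_ir^i+i\sigma J\nu_{i-1}+O(\varepsilon),\\
G_i^S&=-(i+1)\theta s_i-\gamma(s_{i+1}+is_i)+i\sigma Js_{i-1}+O(\varepsilon).
\end{aligned}\tag{C5}$$

The fast terms cancel in the equations for $u=\nu_0+s_0$ and $\ell=\nu_1+s_1$, so both have bounded derivatives. Set $\pi=\lambda_1/(\lambda_1+\lambda_2)$ and $\bar m=\ell/[\pi(1+q)u]$. Define

$$\bar s_i=\pi u\,\bar m^i\prod_{l=0}^{i-1}(1+l\alpha),\qquad \bar\nu_0=(1-\pi)u,\qquad \bar\nu_i=q\bar m\,\bar s_{i-1}\quad(i\ge1).$$

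Direct substitution shows that these values annul the fast terms of Eq. (C4), with $a$ replaced by $\bar a=wq\bar m$. The deviations $y_0=s_0-\bar s_0$ and $y_1=s_1-\bar s_1$ obey

$$\begin{aligned}
\dot y_0&=-(\lambda_1+\lambda_2)y_0+G_0^S-\dot{\bar s}_0,\\
\dot y_1&=-(\lambda_1+\lambda_2+w)y_1+G_1^S-\dot{\bar s}_1.
\end{aligned}\tag{C6}$$

For $i\ge2$, the vector $y_i=(\nu_i-\bar\nu_i,\ s_i-\bar s_i)$ obeys

$$\dot y_i=\mathsf K_iy_i+\big(0,\ i(as_{i-1}-\bar a\bar s_{i-1})\big)+\big(G_i^N-\dot{\bar\nu}_i,\ G_i^S-\dot{\bar s}_i\big).\tag{C7}$$

Induction on $i$ with (R1) now gives

$$\nu_i=\bar\nu_i+O(\varepsilon_t),\qquad s_i=\bar s_i+O(\varepsilon_t).\tag{C8}$$

**4. Lower bound on $N_S$.** Put $\xi=\ell/u$. We have $\dot u=\theta r-J$, and Eqs. (C4), (C5) and (C8) give

$$u\dot\xi=\theta r(\sigma-\xi)-2\theta\ell+J[\sigma u-1-(1+\alpha)\bar m+\xi]+O(\varepsilon_t).$$

Since $\pi(1+q)\le1$, we have $\bar m\ge\xi$. Whenever $\xi\ge\sigma/\alpha$, it follows that $\dot\xi\le-2\theta\xi+O(\varepsilon_t)$. As $\xi(0)\le\sigma$, this implies $\xi\le\xi_*:=1+\sigma/\alpha$ for small $\varepsilon$.

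Then $J\le\gamma\xi_*u$, and therefore

$$u\ge u_*:=\min\{u(0),\ \theta/(\theta+\gamma\xi_*)\}.$$

Finally, $\dot N_S\ge\lambda_1u_*-(\lambda_1+\lambda_2)N_S-\theta-\gamma\sigma/2$. Hence $N_S\ge\min\{N_S(0),\pi u_*\}-O(\varepsilon)$. This minimum does not depend on $s_*$. Choose $s_*$ to be half of it. For small $\varepsilon$, $N_S$ never reaches $s_*$, and all the estimates hold for all time.

By Eqs. (C5) and (C8), all $\nu_i$, $s_i$, $G_i^N$ and $G_i^S$ are slow. So are $\dot u$, $\dot\ell$, $v$ and $\Gamma$.

## Appendix D: Derivation of the NSR and SSR closure

Take $f,g\in\{\mathbf 1_N,\mathbf 1_S,k\mathbf 1_N,\kappa\}$ and define $Z[f]=\int_0^t\eta[f]\,U\,db$. By Eq. (C1), $Z[f]=O(\varepsilon)$. Equations (8), (C1) and (C3) give

$$P[f,g]=\sigma M[f]M[g]+\sigma\big(Z[f]\langle g\rangle+\langle f\rangle Z[g]\big)+O(\varepsilon^2).$$

Let $\tilde Z[f]=Z[f]-Z[1]\langle f\rangle$. Since $\langle\kappa\rangle=m\langle\mathbf 1_S\rangle$,

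$$N_{XSR}-mN_{XS}=\sigma\langle\mathbf 1_X\rangle\big(\tilde Z[\kappa]-m\tilde Z[\mathbf 1_S]\big)+O(\varepsilon^2).\tag{D1}$$

Subtract Eq. (5) for $j=\sigma$ from the same equation for $j=\sigma-1$, and use Eq. (C1). This gives

$$\partial_t\eta[f]=\eta[Lf]-H\varphi_{\sigma-1}[\nabla f]+O(e^{-\theta(t-b)}\varepsilon_{t-b}).$$

The boundary value is $\eta(t,t)[f]=-\theta rB_{\sigma-1}[\nabla f]$.

By Eqs. (C1) and (C3), we may replace $H$ by $JU/u$ and $\varphi_{\sigma-1}[\nabla f]$ by $\langle\nabla f\rangle\,\partial_bU$ under the integral, at a cost $O(\varepsilon)$. As $b$ runs from $0$ to $t$, $U$ runs from $v$ to $u$. Therefore

$$\int_0^tH\varphi_{\sigma-1}[\nabla f]\,U\,db=\frac Ju\langle\nabla f\rangle\int_v^uU^2\,dU+O(\varepsilon)=\Gamma\langle\nabla f\rangle+O(\varepsilon).$$

Since $\partial_tU$ is bounded, differentiating $Z$ gives

$$\partial_tZ[f]=Z[Lf]-\theta ru\,B_{\sigma-1}[\nabla f]-\Gamma\langle\nabla f\rangle+O(\varepsilon).\tag{D2}$$

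In particular, $Z[1]$ and its derivative are both $O(\varepsilon)$. Hence $\tilde Z$ also satisfies Eq. (D2), with $\tilde Z[1]=0$ and zero initial value.

For $f=\mathbf 1_S$, the equation reads $\partial_t\tilde Z[\mathbf 1_S]=-(\lambda_1+\lambda_2)\tilde Z[\mathbf 1_S]+O(\varepsilon)$. By (R1), $\tilde Z[\mathbf 1_S]=O(\varepsilon^2)$, and so $a\tilde Z[\mathbf 1_S]=O(\varepsilon)$. The vector $z=(\tilde Z[k\mathbf 1_N],\tilde Z[\kappa])$ then satisfies

$$\dot z=\mathsf K_1z-\big(\theta ru+\Gamma N_N/u,\ \ \Gamma N_S/u\big)+O(\varepsilon).$$

The forcing is slow, so (R2) gives

$$\tilde Z[\kappa]=-\frac1{\lambda_2}\Big[\frac{\lambda_1}{w}(\theta ru+\Gamma)+\frac{N_S}u\Gamma\Big]+O(\varepsilon^2).$$

Substitution in Eq. (D1) proves Theorem 2. ∎

## Appendix E: Derivation of the RSR closure

Put $\mathcal E_i^N=G_i^N-\dot\nu_i$ and $\mathcal E_i^S=G_i^S-\dot s_i$. Since $as_1=w\nu_1m$, Eq. (C4) gives the exact relations

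$$\begin{aligned}
(\lambda_1+w)\nu_1&=\lambda_2s_1+\mathcal E_1^N,\\
(\lambda_1+2w)\nu_2&=\lambda_2s_2+\mathcal E_2^N,\\
2w\nu_2&=2w\nu_1m+\mathcal E_2^N+\mathcal E_2^S.
\end{aligned}$$

Eliminating $\nu_1$ and $\nu_2$ yields

$$s_2=(1+\alpha)ms_1+\frac1{\lambda_2}\Big[(1+\alpha)m\mathcal E_1^N+\mathcal E_2^S+\frac{\lambda_1}{2w}\big(\mathcal E_2^N+\mathcal E_2^S\big)\Big].\tag{E1}$$

It remains to evaluate the bracket up to $O(\varepsilon)$ for $t\ge t_0$.

The forcing terms in Eq. (C6) are slow. By (R2), $y_0/\varepsilon$ and $y_1/\varepsilon$ are slow, and $\dot y_1=O(\varepsilon)$. Taylor expansion in $y_0$ and $y_1$ then shows that

$$as_1-\bar a\bar s_1=w\big(\nu_1s_1/s_0-\bar\nu_1\bar s_1/\bar s_0\big)$$

is slow. Thus (R2) applies to Eq. (C7) with $i=2$ and gives $\dot y_2=O(\varepsilon)$.

We may therefore replace $\dot\nu_1,\dot\nu_2,\dot s_2$ by the derivatives of

$$\bar\nu_1=q\bar s_1,\qquad \bar\nu_2=qW,\qquad \bar s_2=(1+\alpha)W,\qquad\text{where } W=\bar s_1^{\,2}/\bar s_0.$$

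The equations for $u$ and $\ell$, together with Eq. (C8), give up to $O(\varepsilon)$

$$\dot{\bar s}_0+\theta\bar s_0=D_0,\qquad \dot{\bar s}_1+2\theta\bar s_1=D_1,\qquad \dot W+3\theta W=D_2.$$

Equation (C8) also gives $\gamma(s_3+2s_2)=(1+\alpha)Jm[2+(1+2\alpha)m]+O(\varepsilon)$. Inserting these expressions in Eq. (C5), we find

$$(\mathcal E_1^N,\mathcal E_2^N,\mathcal E_2^S)=(E_1,E_2,E_3)+O(\varepsilon).$$

Since $N_{RSR}=s_1+s_2$, Eq. (E1) proves Theorem 3. ∎

## References

[1] M. S. Shkarayev and L. B. Shaw, *Asymptotically inspired moment-closure approximation for adaptive networks*, arXiv:1304.1816.

[2] M. S. Shkarayev, I. B. Schwartz and L. B. Shaw, *Recruitment dynamics in adaptive social networks*, arXiv:1111.0964.

[3] T. Gross, C. J. D. D'Lima and B. Blasius, Phys. Rev. Lett. **96**, 208701 (2006).

[4] V. Marceau et al., *Adaptive networks: coevolution of disease and topology*, arXiv:1005.1299.

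[5] G. Demirel, F. Vazquez, G. A. Böhme and T. Gross, Physica D **267**, 68 (2014).

[6] R. Berner, T. Gross, C. Kuehn, J. Kurths and S. Yanchuk, *Adaptive dynamical networks*, arXiv:2304.05652.

[7] I. Z. Kiss, E. Kenah and G. A. Rempała, J. Math. Biol. **87**, 36 (2023).

[8] F. Ball and T. Britton, Random Struct. Algorithms **61**, 250 (2022).

[9] R. Durrett and D. Yao, arXiv:2003.08534; W. Chen, Y. Hou and D. Yao, arXiv:2208.11923.

[10] K. Y. Leung and O. Diekmann, arXiv:1601.05249; see also *Mean field at distance one*, arXiv:1701.02128.

[11] S. Baldassarri, P. Braunsteins, F. den Hollander and M. Mandjes, arXiv:2602.14562; N. Ayi, arXiv:2601.03742.

[12] L. Hébert-Dufresne, P. L. Simon and I. Z. Kiss, arXiv:2610.05467.

[13] L. Decreusefond, J.-S. Dhersin, P. Moyal and V. C. Tran, Ann. Appl. Probab. **22**, 541 (2012); S. Janson, M. Luczak and P. Windridge, Random Struct. Algorithms **45**, 726 (2014).

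[14] B. Karrer and M. E. J. Newman, Phys. Rev. E **82**, 016101 (2010); J. C. Miller, A. C. Slim and E. M. Volz, J. R. Soc. Interface **9**, 890 (2012).

[15] N. Fournier and S. Méléard, Ann. Appl. Probab. **14**, 1880 (2004).
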